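\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Exact Thresholds for the Global Stabilization of \\
Causally and Non--Causally Coupled Logistic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations show that coupling can drive a lattice of logistic maps from random
initial states to a fixed point which is unstable for each map alone. The
existing theory of this effect covers only small perturbations. We prove that,
for synchronous updating, linear stability implies convergence from every
interior initial state. This holds on every finite connected undirected graph,
for all $3<r\le4$ and all mixtures of causal and non-causal coupling, and it
includes the critical coupling strength itself. The same threshold governs
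almost sure convergence on infinite lattices. For random asynchronous updating
we prove almost sure global convergence in an explicit parameter region, parts
of whose boundary are sharp. We also show that local stability does not in
general imply global stability under asynchronous updating.
\end{abstract}

\section{Introduction}

A coupled map lattice (CML) carries a real variable at each site of a graph.
The variables evolve in discrete time under a local map and an interaction
with neighboring sites (cf.~Kaneko [1993]). We consider the CML introduced by
Atmanspacher \& Scheingraber [2005b] (briefly A \& S), in which the new value
at site $i$ is
\begin{equation}\label{cml}
x_i'=(1-\epsilon)f(x_i)+\epsilon\sum_jP_{ij}
\big[\alpha x_j+(1-\alpha)f(x_j)\big].
\end{equation}
Here $x_i\in[0,1]$ and $f(x)=rx(1-x)$ with $3<r\le4$, so that the fixed point
$x^*=(r-1)/r$ of $f$ is unstable. The coupling strength is $\epsilon\in[0,1]$.
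The parameter $\alpha\in[0,1]$ is the degree of ``causal'' coupling, to $x_j$,
as opposed to ``non-causal'' coupling, to $f(x_j)$. We exclude
$\alpha=\epsilon=1$, where $f$ drops out of the equation.

The matrix $P$ averages over neighborhoods. We admit two settings.
\begin{itemize}
\item On a {\it finite graph} with $N\ge2$ sites,
$P_{ij}=a_{ij}/\sum_la_{il}$, where the weights $a_{ij}=a_{ji}\ge0$,
$a_{ii}=0$, define a connected graph. We write $\lambda$ for the smallest
eigenvalue of $P$.
\item On the {\it infinite lattice} $\mathbb Z^d$, the weights are in addition
translation invariant and of finite range, and
$\lambda=\min_\varphi\sum_jP_{0j}\cos(j\cdot\varphi)$.
\end{itemize}
Synchronous updating applies Eq.~(\ref{cml}) at all sites at once.
Asynchronous updating applies it at one site at a time.

\section{Stabilization}

For $r=4$ on a $50\times50$ lattice, A \& S determined numerically the values
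of $(\alpha,\epsilon)$ at which random initial states converge to the
homogeneous state $x^*$ (see also Mehta \& Sinha [2000] and Atmanspacher \&
Scheingraber [2005a]). Atmanspacher, Filk \& Scheingraber [2005] (briefly AFS)
then derived the {\it linear} stability region for synchronous updating on
arbitrary undirected graphs and found that it matches the simulations. For
asynchronous updating they gave an intuitive argument for the thresholds
$\epsilon=1/2$ and, on the first order von Neumann lattice,
$\epsilon=3/(4-3\alpha)$.

Random initial states are far from $x^*$, so linear stability does not explain
their convergence. The global methods known to us do not explain it either.
The criteria of Jost \& Joy [2002] and Amritkar et al.~[2005] concern the
approach to synchrony. Contraction criteria such as that of Bunimovich \& Webb
[2012] cannot hold on $[0,1]^N$, which contains the second fixed point $0$.
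Marcus \& Westervelt [1989] obtained a Lyapunov function for parallel updating
from a condition on the smallest eigenvalue, but their nonlinearities are
monotone.

We prove that the synchronous threshold of AFS is the exact threshold for
global stabilization. The main new ingredient is a piecewise cubic Lyapunov
function which remains valid up to the linear stability boundary. We combine
it with two standard tools, the invariance principle [LaSalle 1976] and the
iteration of upper and lower bounds. Section 3 contains the results and their
proofs, section 4 compares them with the simulations, and section 5 summarizes.

\section{Analytical Results}

We abbreviate
\[
p=1-\epsilon,\quad q=\epsilon(1-\alpha),\quad c=\epsilon\alpha,\quad
\rho=p+q=1-c>0,\quad k=r-1\in(2,3],
\]
and $t_\pm=\max(\pm t,0)$. Functions of a state act site by site. In the
variable $y=r(x-x^*)\in[-k,1]$ the logistic map is $F(y)=(1-k)y-y^2$, and
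Eq.~(\ref{cml}) takes the two equivalent forms
\begin{align}
y'&=pF(y)+P\psi(y), & \psi(y)&=qF(y)+cy,\label{form1}\\
y'&=Ly-Ry^2, & R&=p+qP,\quad L=1-\epsilon(1-P)-kR.\label{form2}
\end{align}

On a finite graph let $\langle\xi\rangle=\sum_i\pi_i\xi_i$, where $\pi$ is the
probability vector with $\pi_i\propto\sum_ja_{ij}$. On $\mathbb Z^d$ the
initial state will be random with a translation invariant law. There we
consider square integrable fields $\xi$ which are translation covariant
functions of the initial state, and set $\langle\xi\rangle=\mathbb E\,\xi_0$.
In both settings $P$ is self-adjoint for the inner product
$\langle\xi,\zeta\rangle=\langle\xi\zeta\rangle$, with spectrum in
$[\lambda,1]\subset[-1,1]$. On $\mathbb Z^d$ this follows from the spectral
theorem for the unitary shifts.

\subsection{Synchronous Updating}

Let $T$ be the synchronous update and $x(n)=T^nx(0)$. The Jacobian $L$ is an
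affine function of $P$. Requiring this function to be at least $-1$ at the
endpoints $1$ and $\lambda$ gives
\begin{equation}\label{cond}
\alpha\epsilon\ge\frac{r-3}{r-1},\qquad
\epsilon\Big[r-2+\lambda\big((r-1)\alpha-(r-2)\big)\Big]\ge r-3 .
\end{equation}

\begin{theorem}
{\rm(a)} On a finite graph, if {\rm(\ref{cond})} holds, then every orbit
starting in $(0,1)^N$ converges to $x^*$. If {\rm(\ref{cond})} fails, then the
initial states converging to $x^*$ have Lebesgue measure zero.

{\rm(b)} On $\mathbb Z^d$, if {\rm(\ref{cond})} holds and $x(0)$ has any
translation invariant law on $(0,1)^{\mathbb Z^d}$, then almost surely
$x_i(n)\to x^*$ for all $i$. If {\rm(\ref{cond})} fails, then this event has
probability zero for some such law.
\end{theorem}

Until the converse statements are treated, we assume (\ref{cond}). Then
$1+L\ge0$, $k\rho\le2$ and $c>0$. Since $Tx\ge cPx$, all values $x_i(n)$ stay
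positive. Let $\Omega$ be the set of limit points of the orbit in the product
topology. It is compact, and $T\Omega=\Omega$. We first show that orbits avoid
the state $0$.

\begin{lemma}
If $\limsup_nx_i(n)<\beta<1$ for all $i$, then $\liminf_nx_i(n)\ge\eta$ for
all $i$, where $\eta=\min(1/3,f(\beta)/2)>0$.
\end{lemma}

\begin{proof}
Since $2p+2q+c>1$, there is $\sigma<1$ with $\theta=2p+(2q+c)\sigma>1$. Fix
$i$ and choose a finitely supported $\chi\ge0$ with $\max\chi=\chi_i=1$ and
$P\chi\ge\sigma\chi$. On a finite graph, take $\chi=1$. On $\mathbb Z^d$, take
a translate of the Perron vector of $P$ restricted to a large box. Its
eigenvalue is at least the Rayleigh quotient of the indicator of the box,
which tends to $1$.

We have $f(x)\ge2\min(x,\eta)$ on $[0,\beta]$, and eventually $x(n)\le\beta$
on the support of $\chi$. From then on, $x(n)\ge t\chi$ with $0<t\le\eta$
implies $x(n+1)\ge\theta t\chi$. Hence $x(n)\ge\eta\chi$ for large $n$.
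\end{proof}

The Lyapunov function rests on an inequality in two real variables. For
$y,y'\in[-k,k/3]$ put $z=1+3y/k$ and $w=1+3y'/k$, so that $z,w\in[-2,2]$.
Define
\begin{align*}
V(y)&=y^3+(k/3)^3\,z_-^2(6+z_-),\\
D(y,y')&=k(y+y')^2+y^3+3y^2y'+V(y)-V(y').
\end{align*}

\begin{lemma}
$D\ge0$ on $[-k,k/3]^2$, and $D=0$ only in the following cases:
\[
{\rm(i)}\ \ z+w=2;\qquad {\rm(ii)}\ \ z=2,\ w<0;\qquad
{\rm(iii)}\ \ z=-2,\ w\le0 .
\]
\end{lemma}

\begin{proof}
The polynomial part of $D$ factors as $(y+y')^2(k+2y-y')$, which equals
$(k/3)^3(z+w-2)^2(2+2z-w)$. Therefore
\[
(3/k)^3D=(2-w)^3-3(2-w)z^2+2z^3+z_-^2(6+z_-)-w_-^2(6+w_-).
\]
Put $a=2-w_+\in[0,2]$. Checking both signs of $z$ and of $w$, one finds
\begin{align*}
2z^3+z_-^2(6+z_-)&=2|z|^3+3z_-^2(2-z_-),\\
(2-w)^3-3(2-w)z^2-w_-^2(6+w_-)&=a^3-3az^2+3w_-(4-z^2).
\end{align*}
Adding these identities gives
\[
(3/k)^3D=(a-|z|)^2(a+2|z|)+3z_-^2(2-z_-)+3w_-(4-z^2).
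\]
All three terms are nonnegative. Suppose that they vanish. Then $a=|z|$. If
$|z|<2$, then also $z,w\ge0$, which gives (i). If $|z|=2$, then $w\le0$, which
gives one of the three cases.
\end{proof}

\begin{lemma}
Let $p>q$, so that $B=R^{-1}$ exists and $B\ge1$. Define
\[
W(y)=\tfrac12\langle y,B(3+L)y\rangle+\langle V(y)\rangle .
\]
If $y'=Ly-Ry^2$ and both states have values in $[-k,k/3]$, then, with $s=y'+y$
and $v=y'-y$,
\begin{equation}\label{lyap}
W(y)-W(y')=\epsilon\langle s,B(1-P)s\rangle
+\tfrac12\langle v,B(1+L)v\rangle+\langle D(y,y')\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Eq.~(\ref{form2}) is equivalent to $\frac12B(1-L)s+\frac12B(1+L)v=-y^2$. The
operators involved are self-adjoint and commute. Taking the inner product with
$2s+v=y+3y'$ yields
\[
\langle s,B(1-L)s\rangle+\tfrac12\langle v,B(1+L)v\rangle
+\langle y^3+3y^2y'\rangle=-\tfrac12\langle s,B(3+L)v\rangle .
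\]
The right-hand side is the quadratic part of $W(y)-W(y')$. Insert
$B(1-L)=k+\epsilon B(1-P)$ and add $\langle V(y)-V(y')\rangle$ to both sides.
\end{proof}

\begin{proof}[Proof of convergence for $p>q$]
After finitely many steps, $y\le k/3$ at all sites. For $k=3$ this always
holds. For $k<3$ it follows from $\sup y'\le(1-c)\max F+c\sup y$ and
$\max F=(k-1)^2/4<k/3$.

From then on the three terms in (\ref{lyap}) are nonnegative. Since $W$ is
bounded, they are summable over time. The first is at least
$\frac\epsilon2\langle\sum_jP_{ij}(s_i-s_j)^2\rangle$. Thus $D\to0$ at every
site and $s_i-s_j\to0$ along every edge. On $\mathbb Z^d$ this holds almost
surely, because the corresponding time sums have finite expectation.
Consequently, for each $x\in\Omega$ the pair $(x,Tx)$ has $D=0$ at all sites,
and $z+w$ is the same at all sites.

In cases (i), (ii) and (iii), the sum $z+w$ lies in the disjoint sets $\{2\}$,
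$[0,2)$ and $[-4,-2]$. So the same case occurs at all sites.
\begin{itemize}
\item Case (iii) means $x=0$.
\item In case (ii), the state $Tx\in\Omega$ has negative $z$-values. It must
therefore be in case (iii), so $Tx=0$. This contradicts $Tx\ge cPx>0$.
\item In case (i) we have $y'=-y$ and $w\ge0$, so $Tx$ is in case (i) as well.
Adding $-y=Ly-Ry^2$ and $y=-Ly-Ry^2$ gives $Ry^2=0$. Hence $y=0$.
\end{itemize}
Thus $\Omega\subset\{0,x^*\}$. Both states are fixed, so by continuity of $T$
the orbit converges to one of them. Lemma 1 excludes $0$.
\end{proof}

\begin{proof}[Proof of convergence for $p\le q$]
Let $I=[-m,M]$ be the smallest closed interval containing $0$ and all
$y$-values of states in $\Omega$. With $K(y)=-y-y^2$ we have
\[
\psi(y)=\tfrac12(q-p)F(y)+\tfrac12\rho K(y)+(1-\tfrac12k\rho)\,y,
\]
and all three coefficients are nonnegative. Inserting this into
Eq.~(\ref{form1}) and using $\Omega=T\Omega$ gives
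\begin{equation}\label{bounds}
kM\le\max_IF+\max_IK,\qquad km\le\max_I(-F)+\max_I(-K).
\end{equation}
The first inequality implies $M\le((k-1)^2+1)/(4k)\le5/12$. So Lemma 1
applies, and $m<k$.

The maxima in the second inequality are attained at endpoints of $I$. If
$m-M>k-1$, the inequality reads $km\le2m^2-km$, contradicting $m<k$. If
$1<m-M\le k-1$, it gives $m(k+1-m)\le M(k-1+M)<k$, contradicting
$(m-1)(k-m)>0$. Hence $m-M\le1$, both maxima are attained at $M$, and
\begin{equation}\label{mM}
m\le M+2M^2/k\le M+M^2<3/4 .
\end{equation}

Suppose $m>1/2$. Then $\max_IF$ is attained in $[-m,-1/2]$, so it is at most
$(k-1)m-1/4$. By (\ref{bounds}), $M\le(k-1)m/k\le2m/3$. Now (\ref{mM}) gives
$m\le2m/3+4m^2/9$, that is $m\ge3/4$, a contradiction.

Thus $m\le1/2$, and the first inequality in (\ref{bounds}) reads
$kM\le km-2m^2$. Together with (\ref{mM}) this gives
$2m^2\le k(m-M)\le2M^2$. It follows that $M\le m\le M$, and then $m=M=0$.
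\end{proof}

\begin{proof}[Proof of the converse statements]
Let the graph be finite and let (\ref{cond}) fail, so that $L$ has an
eigenvalue below $-1$. Let $E$ be the sum of the eigenspaces of $P$ whose
eigenvalue $\mu$ satisfies $(p+q\mu,c\mu)\ne(0,0)$. Except in degenerate
cases, $E=\mathbb R^N$. The space $E$ contains the homogeneous states, the
range of $T(x)=Rf(x)+cPx$, and the expanding eigenvectors of $L$.

At a homogeneous state with $f'=t$, the derivative of $T$ has eigenvalues
$(p+q\mu)t+c\mu$. For suitable $t$ it is therefore invertible on $E$. So the
polynomial maps $T:\mathbb R^N\to E$ and $T:E\to E$ are submersions almost
everywhere, and preimages of null sets under them are null.

Split $E=E^u\oplus E^0$ orthogonally, where the eigenvalues of $L$ have
modulus at least $\kappa>1$ on $E^u$ and at most $1$ on $E^0$. Take a closed
ball about $x^*$ in $E$ on which $T-L$ has Lipschitz constant
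$\eta<(\kappa-1)/4$. If the difference $\xi$ of two points of the ball
satisfies $\|\xi^0\|\le\|\xi^u\|$, then the difference of their images does
so too, and $\|\xi^u\|$ grows by a factor of at least $\kappa-2\eta>1$.
Hence the closed set $S$ of points whose orbits stay in the ball meets each
translate of $E^u$ at most once. By Fubini's theorem $S$ is null in $E$.
Every state converging to $x^*$ lies in the null set $\bigcup_{n\ge1}T^{-n}S$.

If (\ref{cond}) fails on $\mathbb Z^d$, it also fails on a sufficiently large
torus. The periodic extension of a uniformly distributed state on that torus
has the law required in (b).
\end{proof}

\subsection{Asynchronous Updating}

Now let the graph be finite and $0<\epsilon<1$. By {\it random updating} we
mean that at each step one site is chosen uniformly, independently of the
past, and updated. Put
\[
\delta=1-(k-1)p,\qquad \gamma=2-\delta,\qquad b=c-(k-1)q .
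\]
Then $\psi(y)=by-qy^2$, $1-L=\gamma-bP$ and $\gamma-b=k\rho$. We use the
conditions
\[
{\rm(A)}\quad\gamma+b>0,\qquad\qquad
{\rm(B)}\quad p\,(k\rho-2)_+^2<4\rho\delta .
\]
Condition (B) implies $\delta>0$. If $b\ge0$, it is equivalent to $\delta>0$,
because $k\rho-2=-(b+\delta)$.

\begin{theorem}
{\rm(a)} Under {\rm(A)} and {\rm(B)}, random updating converges to $x^*$
almost surely, from every initial state in $(0,1)^N$.

{\rm(b)} If $\delta<0$, then for almost every initial state the probability of
convergence to $x^*$ is zero.

{\rm(c)} If $\gamma+b<0$ and the graph is bipartite, then $(0,1)^N$ contains a
state other than $x^*$ which is fixed by every update.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
{\it Step 1: local convergence.} We use the identity behind the
Ostrowski--Reich theorem on over-relaxation [Reich 1949, Ostrowski 1954]. Since
$|b|<\gamma$, the operator $A=1-L$ is positive definite. An update at $i$
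subtracts $(Ay)_i+O(\|y\|^2)$ from $y_i$. As $A_{ii}=2-\delta$, it changes
$Q=\langle y,Ay\rangle$ by $-\delta\pi_i(Ay)_i^2+O(\|y\|^3)$. So there are
$\theta<1$ and $\eta>0$ such that $\mathbb E\,Q'\le\theta Q$ whenever
$Q<\eta$. By the supermartingale inequality, an orbit starting in
$U=\{Q<\eta/2\}$ stays in $\{Q<\eta\}$ with probability at least $1/2$. On
that event $Q\to0$ almost surely.

{\it Step 2: repeated updating of one site.} Let $h(t)=\gamma t+pt^2$, so that
\begin{equation}\label{hpsi}
h(t)-\psi(t)=\rho\,t(t+k).
\end{equation}
Repeated updating of site $i$ iterates $t\mapsto t-h(t)+u$ with the fixed
input $u=(P\psi(y))_i$. For interior states, $h(-k)<u\le1-p$. Thus $-k$ lies
strictly between the two roots of $h=u$. Call the larger root $\Gamma^+(u)$.
For $t\ge-k$, the differences $\Gamma^+(u)-t$ and $u-h(t)$ have the same sign.

The iterated map is affinely conjugate to a logistic map with parameter
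$1+\sqrt{\gamma^2+4pu}<1+\sqrt5$, and the conjugacy takes $[-k,1]$ into
$(0,1)$. It is classical that, for parameters in $(1,1+\sqrt6)$, every
logistic orbit in $(0,1)$ tends to the nonzero fixed point or to the 2-cycle.
In our variable the 2-cycle exists for $u>u_c=h(t_c)$, where
$t_c=\delta/(2p)$, and its points are $t_c\pm\sqrt{(u-u_c)/p}$. Its upper
point is at most $1$, so its lower point exceeds $-1$.

Let $\Gamma^-(u)$ be the lower point for $u>u_c$, and $\Gamma^+(u)$ otherwise.
Repeated updating brings $y_i$ arbitrarily close to at least one of the values
$\Gamma^\pm(u)$. We call the replacement of $y_i$ by such a value a
{\it relaxation}.

The continuous functions $G^\pm=\Gamma^\pm\circ\psi$ on $(-k,1)$ satisfy
$-k<G^-\le G^+$, $\sup G^+<1$ and $G^\pm(0)=0$. Moreover,
\begin{equation}\label{signs}
G^+(t)<t\quad(t>0),\qquad G^-(t)>t\quad(t<0).
\end{equation}
This follows from (\ref{hpsi}), except when $t<0$ and $\psi(t)>u_c$. In that
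case we need $\psi(t)<u_c+p(t_c-t)^2$. This is the inequality
$\rho t^2+(k\rho-2)t+\delta/p>0$, which holds for $t<0$ by (B).

{\it Step 3: $U$ is reachable from every interior state.} Relax the sites in
cyclic order. Each new value equals $G^+(t)$ or $G^-(t)$ for some $t$ between
the smallest and the largest current value. All values stay in a compact
interval $[-m_0,M_0]\subset(-k,1)$. Indeed, by (\ref{signs}) it suffices to
choose one which contains the initial values and satisfies $M_0\ge\sup G^+$
and $-m_0\le\min_{[0,M_0]}G^-$.

Let $I=[-m,M]$ be the smallest interval containing $0$ and all limit values.
Then $M\le\max_IG^+$ and $-m\ge\min_IG^-$. Suppose $I\ne\{0\}$. By
(\ref{signs}), $M>0$ and $m>0$ imply each other, and there are $\mu\in(0,m]$
and $\nu\in(0,M]$ with $G^+(-\mu)\ge M$ and $G^-(\nu)\le-m$. The first
relation gives $0<h(\nu)\le\psi(-\mu)$, so $b<0$. Then $\psi(\nu)<0<u_c$, so
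$G^-(\nu)=G^+(\nu)$, and the second relation gives $\psi(\nu)\le h(-\mu)$.
Explicitly,
\[
\gamma\nu+p\nu^2\le|b|\mu-q\mu^2,\qquad \gamma\mu-p\mu^2\le|b|\nu+q\nu^2 .
\]
The first inequality and (A) give $0<\mu-\nu<k$. Adding the two and dividing
by $\mu+\nu$ gives $\gamma+b\le(p-q)(\mu-\nu)$. For $p\le q$ this contradicts
(A). For $p>q$ it contradicts $\gamma+b=1+c+(k-1)(p-q)\ge k(p-q)$.

So the relaxed states tend to $y=0$. The closure of the set of reachable
states is invariant under all updates, and hence under relaxations. Therefore
some finite sequence of updates leads into $U$.

{\it Step 4: the boundary.} Return to the variable $x$ and let $Z=\{0,1\}^N$.
A site having a neighbor with value in $(0,1)$ is moved into $(0,1)$ by at
most two updates. By connectedness and Step 3, $U$ is reachable from every
state outside $Z$. By continuity and Step 1, the probability $H(x)$ of
converging to $x^*$ is bounded away from zero near each such state.

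An orbit starting in $(0,1)^N$ stays positive. This is clear for $c>0$. For
$c=0$, the first zero would require two adjacent sites with value $1$, but a
neighbor of such a site is never updated to $1$.

Almost surely each site is updated infinitely often. Suppose that such an
orbit has all its limit points in $Z$. Then $f(x_j)\to0$ for all $j$, so new
values are at most $c+o(1)$, and hence $x\to0$. This is impossible, since
$\min_jx_j>0$ does not decrease while all $x_j\le x^*$. So there is a limit
point outside $Z$, and $\limsup H(x(n))>0$ almost surely. By L\'evy's
zero--one law, $H(x(n))$ tends almost surely to the indicator of convergence.
This proves (a).
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
The update at $i$ has Jacobian determinant $pf'(x_i)$, so preimages of null
sets are null. If $\delta<0$, then on a small cube about $x^*$ each update is
injective and expands volume by at least a fixed factor greater than $1$.
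For a given updating sequence, the initial states whose orbits eventually stay
in this cube therefore form a null set. Fubini's theorem gives (b).

The map $G^+:(-k,1)\to(-k,1)$ and the bound $\sup G^+<1$ do not depend on (A)
or (B). In (c), its slope at $0$ is $b/\gamma<-1$. Thus $G^+(G^+(t))-t$ is
positive for small $t>0$ and negative near $1$, and it has a zero $t>0$.
Assign the $y$-values $t$ and $G^+(t)$ to the two sublattices.
\end{proof}

Condition (B) cannot be weakened to $\delta>0$, although Step 1 uses only
$\delta>0$ and (A).

\begin{proposition}
Let $r=4$, $\alpha=0$ and $1/2<\epsilon\le8/15$, so that $\delta>0$ and
{\rm(A)} hold. For two coupled sites, an open set of initial states fails to
converge to $x^*$ under every updating sequence. On any bipartite graph, an
open set fails to converge when the two sublattices are updated alternately.
\end{proposition}

\begin{proof}
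Let $J_0=[7/16,9/16]$ and $J_1=[63/64,1]$. Then $f(J_0)=J_1$ and
$f(J_1)\subset[0,1/16]$. A convex combination of a point of $J_1$ and a point
of $[0,1/16]$, with weights in $[7/15,8/15]$, lies between
$\frac7{15}\cdot\frac{63}{64}>\frac7{16}$ and
$\frac8{15}+\frac7{240}=\frac9{16}$. Hence
$(J_0\times J_0)\cup(J_0\times J_1)\cup(J_1\times J_0)$ is invariant under
either update, and it stays away from $x^*=3/4$. Averaging preserves
intervals, so the argument also applies to two sublattices.
\end{proof}

\section{Discussion}

For $r=4$, Theorem 1 says that synchronous updating stabilizes the CML
globally if and only if $\alpha\ge1/3$ and $\epsilon\ge\epsilon_{crit}$, where
\[
\epsilon_{crit}=\frac1{3\alpha}\quad\Big(\alpha\le\frac23\Big),\qquad
\epsilon_{crit}=\frac1{2+\lambda(3\alpha-2)}\quad\Big(\alpha\ge\frac23\Big).
\]
These are the curves which A \& S measured (their Fig.~5) and AFS obtained by
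linearization. On $\mathbb Z^2$, AFS found $\lambda=-1$ and $-13/36$ for the
von Neumann neighborhoods of order 1 and 2, and $\lambda=-1/2$ and $-29/96$
for the Moore neighborhoods. On and above these curves, Theorem 1 rules out
any coexisting stationary pattern, periodic orbit or chaotic attractor. Part
(b) shows that the stabilization of random initial states is not an effect of
finite lattice size.

For asynchronous updating at $r=4$, conditions (A) and (B) read
\[
\epsilon<\frac3{4-3\alpha},\qquad
(1-\epsilon)(1-3\alpha\epsilon)_+^2<4(1-\alpha\epsilon)(2\epsilon-1).
\]
The second holds for all $\alpha$ if $\epsilon>5/9$, and it reduces to
$\epsilon>1/2$ if $\alpha\ge2/3$. Hence $1/2$ is the exact onset of global
stabilization on every graph when $\alpha\ge2/3$. For $\alpha<1/3$, global
stabilization on bipartite graphs ends exactly at $3/(4-3\alpha)$. This
accounts for the destabilization which A \& S observed for the first order von
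Neumann neighborhood.

For small $\alpha$, the onset at $1/2$ is less robust than the simulations
suggest. At $\alpha=0$, the smallest onset valid for all graphs lies between
$8/15$ and $5/9$, by Proposition 1 and Theorem 2. Proposition 1 also applies
to checkerboard updating of the $50\times50$ von Neumann lattice.

\section{Summary and Conclusions}

We have extended the stability theory of causally and non-causally coupled
logistic maps from small perturbations to arbitrary interior initial states.
\begin{itemize}
\item For {\it synchronous updating}, the classification is complete.
Condition (\ref{cond}) is necessary and sufficient for global stabilization,
and the graph enters only through $\lambda$.
\item For {\it random asynchronous updating}, conditions (A) and (B) give
almost sure global stabilization on every finite graph. The onset is sharp for
$\alpha\ge(r-2)/(r-1)$, and the upper threshold is sharp on bipartite graphs.
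\end{itemize}

The asynchronous classification is not complete. For a given graph at $r=4$,
apart from boundary values, it leaves open the part of the strip
$1/2<\epsilon\le5/9$ where (B) fails, and the range $\epsilon>3/(4-3\alpha)$
if the graph is not bipartite. The proof of Theorem 2(a) uses repeated updates
of a site, so it does not cover sweeps which visit each site exactly once.

\section{References}

\begin{description}

\item Amritkar, R.E., Jalan, S., \& Hu, C.-K.~[2005]: ``Synchronized clusters
in coupled map networks. II. Stability analysis'', {\it Physical Review E}
{\bf 72}, 016212.

\item Atmanspacher, H., Filk, T., \& Scheingraber, H.~[2005]: ``Stability
analysis of coupled map lattices at locally unstable fixed points'',
{\it European Physical Journal B} {\bf 44}, 229--239; arXiv:nlin/0407014.

\item Atmanspacher, H., \& Scheingraber, H.~[2005a]: ``Inherent global
stabilization of unstable local behavior in coupled map lattices'',
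{\it International Journal of Bifurcation and Chaos} {\bf 15}, 1665--1676;
arXiv:nlin/0407008.

\item Atmanspacher, H., \& Scheingraber, H.~[2005b]: ``Stabilization of
causally and non-causally coupled map lattices'', {\it Physica A} {\bf 345},
435--447; arXiv:nlin/0407011.

\item Bunimovich, L.A., \& Webb, B.Z.~[2012]: ``Isospectral graph
transformations, spectral equivalence, and global stability of dynamical
networks'', {\it Nonlinearity} {\bf 25}, 211--254.

\item Jost, J., \& Joy, M.P.~[2002]: ``Spectral properties and synchronization
in coupled map lattices'', {\it Physical Review E} {\bf 65}, 016201.

\item Kaneko, K., ed.~[1993]: {\it Theory and Applications of Coupled Map
Lattices}, Wiley, New York.

\item LaSalle, J.P.~[1976]: {\it The Stability of Dynamical Systems}, SIAM,
Philadelphia.

\item Marcus, C.M., \& Westervelt, R.M.~[1989]: ``Dynamics of iterated-map
neural networks'', {\it Physical Review A} {\bf 40}, 501--504.

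\item Mehta, M., \& Sinha, S.~[2000]: ``Asynchronous updating of coupled maps
leads to synchronization'', {\it CHAOS} {\bf 10}, 350--358.

\item Ostrowski, A.M.~[1954]: ``On the linear iteration procedures for
symmetric matrices'', {\it Rendiconti di Matematica e delle sue Applicazioni}
{\bf 14}, 140--163.

\item Reich, E.~[1949]: ``On the convergence of the classical iterative method
of solving linear simultaneous equations'', {\it Annals of Mathematical
Statistics} {\bf 20}, 448--451.

\end{description}
\end{document}
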